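# A short local comparison of gamma factors for U(2n+1) × Res GL(r)

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

Let $F$ be a local field of characteristic zero, $E$ a quadratic étale $F$-algebra, and $\psi$ a nontrivial character of $F$. Fix $\delta\in E^\times$ with $\bar\delta=-\delta$. Put $|x|=|x\bar x|_F$, and let $\lambda=\lambda_{E/F}(\psi)$ be Langlands' constant.

Let $\pi$ and $\tau$ be irreducible generic representations of the quasi-split group $\mathrm U_{2n+1}(F)$ and of $\mathrm{GL}_r(E)$, with $n\ge0$ and $r\ge1$. We write $\omega$ for central characters. Let $\Gamma_\delta$ be the factor in the functional equation of the Rankin–Selberg integrals, defined as in Cheng–Wang [CW]. Let $\gamma^{\rm LS}$ be Shahidi's factor and $\gamma^{\rm WD}$ the factor of the Langlands parameters.

**Theorem 1.** *If $F$ is non-archimedean, then*
$$\Gamma_\delta(s,\pi\times\tau,\psi)=\omega_\pi(-1)^r\,\omega_\tau(-1)^n\,\omega_\tau(\delta)\,|\delta|^{r(s-1/2)}\,\lambda^{-(2n+1)r}\;\gamma^{\rm LS}(s,\pi\times\tau,\psi).$$
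*That is, $\gamma^{\rm RS}=\gamma^{\rm LS}$, where $\gamma^{\rm RS}$ is $\Gamma_\delta$ divided by the elementary factor displayed.*

**Theorem 2.** *For every $F$, we have $\gamma^{\rm LS}=\gamma^{\rm WD}$.*

### Previous work

These are the two comparison theorems of [CW]. Theorem 2 is a standard global argument, of which §7 gives a short version. The substantial result is Theorem 1.

Cheng and Wang follow the method of Soudry [So] and Kaplan [Ka], also used by Morimoto [Mo] for even unitary groups. They prove multiplicativity in both variables by manipulating integrals in several ranges of $(n,r)$. They then compute minimal and archimedean cases, and globalize, using the unramified calculation. For $n<r-1$, their preprint also needs the Mœglin–Tadić classification, generalized injectivity and automorphic descent. The journal version works under an assumption on the archimedean integrals. I know of no other proof. For general linear groups, Shahidi gave a local comparison [Sh84].

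### What is new

We compare $\Gamma_\delta$ directly with Shahidi's local coefficient. We induce $\pi$ to $\mathrm U_{2n+2r+1}$ and evaluate Bessel forms on two test vectors. An open orbit gives Proposition 7 and a closed orbit gives Proposition 9. The latter is Theorem 1 written in terms of local coefficients.

The proof treats all $n$, $r$, $E$ and all residue characteristics together. It uses no global, archimedean or unramified theory of the unitary Rankin–Selberg integrals, no minimal cases, and no reduction to supercuspidals. Only one special case of multiplicativity is needed, and it is proved here. Full multiplicativity [CW, Theorems 1.3 and 1.4] becomes a corollary, since $\gamma^{\rm LS}$ is multiplicative. As in [CW], Shahidi's theory is taken as known. Archimedean Rankin–Selberg factors are not treated.

The tools are old: Howe vectors (see [Ba]), the row-by-row support argument of [JPSS, §2], and orbit constructions of Bessel forms (see [So], [GGP, §15], [MW]).

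**Normalization.** The factor called $\gamma^{\rm RS}$ in the preprint [CW] is $\lambda^{-r}\omega_\tau(\delta)^{1-r}$ times ours. Theorem 1 determines $\Gamma_\delta$ itself and shows that this constant must be removed. For $n=0$ and $r=1$, it agrees with the direct computation in [CW, §7.2]. All numbering in [CW] refers to the preprint.

## 2. Definitions and standard facts

Until §7, $F$ is non-archimedean. If $E$ is split, "subspace" means free direct summand, and rank conditions are read in each component.

### 2.1. Groups

Put $\psi_E=\psi\circ\mathrm{tr}$, $\mathrm{GL}_l=\mathrm{GL}_l(E)$ and $|a|=|\det a|$. For any matrix $x$, put
$$\theta(x)=\psi_E\Big(\sum_i x_{i,i+1}\Big).$$
Let $Z_l\subset\mathrm{GL}_l$ be the upper unitriangular group. Let $P_l$ (resp. $P_l'$) consist of the elements whose last row (resp. first column) is that of the identity.

Hermitian forms are linear in the second variable. Let $\mathbb W=X\oplus X^*$ have hyperbolic basis $f_{\pm1},\dots,f_{\pm r}$, with $X=\langle f_1,\dots,f_r\rangle$. Let $V$ have a basis consisting of hyperbolic pairs $e_{\pm1},\dots,e_{\pm n}$ and an orthogonal vector $e_{n+1}$ of norm $-1/2$. The middle basis vector of [CW] is $2e_{n+1}$. Put
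$$G=\mathrm U(V),\qquad H=\mathrm U(\mathbb W),\qquad G^+=\mathrm U(\mathbb W\perp V),\qquad m=n+r.$$
The stabilizers of $X$ are $Q=\mathrm{GL}_rN_Q\subset H$ and $P=(\mathrm{GL}_r\times G)U\subset G^+$. Bars denote opposite subgroups. Put $N_H=Z_rN_Q$.

Let $\mathcal P\subset G$ be the subgroup preserving $\langle e_1,\dots,e_n\rangle$ and fixing $e_{n+1}$ modulo it. Restriction to $\langle e_1,\dots,e_{n+1}\rangle$ is a surjection $p\mapsto[p]$ onto $P_{n+1}$, with abelian kernel $D$. The preimage $N$ of $Z_{n+1}$ is a maximal unipotent subgroup, with Whittaker character $\theta$.

Using the ordered vectors $f_1,\dots,f_r,e_1,\dots,e_{n+1}$, define $\mathcal P^+\to P_{m+1}$, $D^+$ and $N^+$ in the same way. In blocks of sizes $r$ and $n+1$, write
$$u(c)=\begin{pmatrix}1&c\\0&1\end{pmatrix},\qquad \bar u(x)=\begin{pmatrix}1&0\\x&1\end{pmatrix}.$$
**In $\bar u(x)$, the last row of $x$ is always zero.** The group $U$ maps onto $\{u(c)\}$, and $D^+=D\times(U\cap D^+)$.

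Define $w\in H$ by $wf_{\pm i}=(-1)^{r-i}f_{\mp(r+1-i)}$. Then $w^2=(-1)^{r-1}\in\mathrm{GL}_r$. The involution $a^\iota=waw^{-1}$ of $\mathrm{GL}_r$ preserves $(Z_r,\theta)$ and interchanges $P_r$ and $P'_r$.

Put $\tau[s]=\tau\otimes|\cdot|^s$, $\tau^c(a)=\tau(\bar a)$ and $\tau^\iota(a)=\tau(a^\iota)$. Thus $\tau^\iota\cong\tilde\tau^c$. Quantities attached to $\tau$ are regarded as meromorphic functions along its twists $\tau[s]$. A *general* twist is one outside a discrete set of $s$.

Fix Whittaker functionals $\ell_\pi,\ell_\sigma$ for the character $\theta$, and $\ell_\tau,\ell_\rho$ for $\theta^{-1}$. Here $\sigma,\tau,\rho$ denote irreducible generic representations of $\mathrm{GL}_r$. Twisting and applying $\iota$ leave the space and the functional unchanged.

Write $I(\tau)=\mathrm{Ind}_Q^H\tau$ and $I(\sigma,\pi)=\mathrm{Ind}_P^{G^+}(\sigma\otimes\pi)$ for normalized induction. On either group put
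$$M\varphi(g)=\int\varphi(wug)\,du,$$
the integral being over the unipotent radical. For general twists, these representations are irreducible and $M$ is an isomorphism onto $I(\tau^\iota)$, resp. $I(\sigma^\iota,\pi)$.

### 2.2. Rankin–Selberg integrals

Let $z_1,\dots,z_l$ be a basis of an isotropic subspace, and $z_{l+1}$ an anisotropic vector orthogonal to it. Let $Y$ be the unipotent radical of the stabilizer of the flag defined by $z_1,\dots,z_l$. Let $\psi_Y(y)$ be $\theta$ of the matrix of $y$ on $z_1,\dots,z_{l+1}$. Define $S\subset G\times H$ as follows.

* If $n\ge r$, embed $\mathbb W$ in $V$ by $j(f_{\pm i})=e_{\pm i}$. Form $Y\subset G$ from $e_{r+1},\dots,e_{n+1}$, and put $S=\{(yh,h)\}$.
* If $n<r$, embed $V$ in $\mathbb W$ by $j(e_{\pm i})=f_{\pm i}$ for $i\le n$ and $j(e_{n+1})=(f_{n+1}-f_{-n-1})/2$. Put $f_0=f_{n+1}+f_{-n-1}$. Form $Y\subset H$ from $f_{-r},\dots,f_{-n-2},f_0$, and put $S=\{(g,yg)\}$.

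In both cases $\psi_Y$ extends to a character $\psi_S$, trivial on the unitary factor. A *Bessel form* is an element of $\mathrm{Hom}_S(\pi\otimes I(\tau),\psi_S)$. For irreducible representations, this space has dimension at most one ([AGRS], [GGP, §15]).

The two families of integrals in [CW, §2.2] are both given by
$$\Psi(v,\xi)=\int_{(S\cap(N\times N_H))\backslash S}\ell_\pi(\pi(g)v)\,\ell_\tau(\xi(h))\,\psi_S(g,h)^{-1}\,d(g,h).$$
For $\tau[s]$ they converge absolutely when $\mathrm{Re}\,s\gg0$, and continue to a nonzero rational family of Bessel forms [BAS, MS]. For $n\ge r$ the orders of the poles are bounded independently of the data. This follows from the Iwasawa decomposition and the asymptotics of Whittaker functions on the torus [CS].

Equip $I(\tau)$ and $I(\sigma,\pi)$ with the Jacquet functionals
$$\int_{N_Q}\ell_\tau(\xi(wu))\,\psi_E(\delta u_{r,r+1})^{-1}du,\qquad \int_U(\ell_\sigma\otimes\ell_\pi)(\varphi(wu))\,\theta(u)^{-1}du.$$
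Here $u_{r,r+1}$ is the coefficient of $f_r$ in $uf_{-r}$. Writing $\ell$ for either functional, define the local coefficients $C_H(\tau)$ and $C(\sigma,\pi)$ by $\ell=C\cdot\ell\circ M$. Finally, define $\Gamma$ by
$$C_H(\tau)\,\Psi(v,M\xi)=\Gamma(\pi,\tau)\,\Psi(v,\xi).\tag{1}$$
Then $\Gamma_\delta(s,\pi\times\tau,\psi)=\Gamma(\pi,\tau[s-\frac12])$.

The composite of two normalized operators $C_HM$ is a scalar preserving $\ell$. Hence
$$\Gamma(\pi,\tau)\,\Gamma(\pi,\tau^\iota)=1.\tag{2}$$

These definitions also apply to the pair $(G^+,H)$. Its Bessel group is $S^+=HY^+\subset G^+$, with $Y^+$ formed from $e_1,\dots,e_{n+1}$. We have $Y^+=(Y^+\cap N^+)\bar X$, where $\bar X=Y^+\cap\bar U$ maps isomorphically onto $\{\bar u(x)\}$.

### 2.3. The functional equation for GL(r) × GL(r)

Write $\gamma(s,\sigma\times\tau)$ for the factor of [JPSS] with respect to $\psi_E$. For $\phi\in C_c^\infty(X)$ and a row vector $y$, put $\hat\phi(y)=\int\phi(c)\psi_E(-yc)\,dc$, with the self-dual measure. Let $W,W'$ be Whittaker functions of $\sigma,\tau$, and let $a_r$ denote the last row of $a$. After a change of variable, [JPSS, Theorem 2.7] reads
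$$\gamma(\tfrac12,\sigma\times\tau)\int W(a)W'(a)\hat\phi(a_r)|a|^{1/2}da=\omega_\tau(-1)^{r-1}\int W(a)W'(a)\phi(a^{-1}f_1)|a|^{-1/2}da.\tag{3}$$
The integrals are over $Z_r\backslash\mathrm{GL}_r$ and are continued meromorphically.

### 2.4. Shahidi's factors

We write $A\sim B$ if $A=cB$ for a constant $c>0$ independent of the representations. The constant may depend on $E,\psi,\delta,n,r$, on Haar measures, and on the ideal $\mathfrak a$ of §3.

Put $\gamma_E(s,\pi\times\tau)=\lambda^{-(2n+1)r}\gamma^{\rm LS}(s,\pi\times\tau,\psi)$. Let $\gamma^+$ be Shahidi's Asai factor, and $\gamma^-$ its twist by $\omega_{E/F}$. The defining formulas [Sh90, Theorem 3.5] become
$$\begin{aligned}C_H(\tau)&\sim\omega_\tau(2\delta)\,\lambda^{-r(r-1)/2}\,\gamma^+(0,\tau),\\ C(\sigma,\pi)&\sim\omega_\sigma\big((-1)^{m-1}/2\big)\,\omega_\pi(-1)^r\,\lambda^{-r(r+1)/2}\,\gamma_E(0,\tilde\pi\times\sigma)\,\gamma^-(0,\sigma).\end{aligned}\tag{4}$$

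The central characters come only from the choice of Weyl representative. Shahidi's formulas use $\tilde w^{-1}$ in place of $w$, where $\tilde w$ is the Tits representative (see [AGIKMS] for the conventions). Our Whittaker characters correspond to the standard pinnings in the bases
$$\big((-1)^{r-1}f_1,\dots,-f_{r-1},f_r,\;2\delta f_{-r},\dots,2\delta f_{-1}\big),$$
$$\big(b_1,\dots,b_{m+1},\;\tfrac12b_{-m},-\tfrac12b_{-(m-1)},\dots,\tfrac{(-1)^{m-1}}2b_{-1}\big).$$
Here $(b_i)=(f_1,\dots,f_r,e_1,\dots,e_{n+1})$, and the $b_{-i}$ are the dual vectors. The element $\tilde w$ sends the last $r$ basis vectors, in order, to the first $r$, and acts on $V$ by $(-1)^r$. So $\tilde w^{-1}=wz$ on $\mathbb W$, where $z\in\mathrm{GL}_r$ is the scalar $2\delta$, resp. $(-1)^{m-1}/2$. This gives the factors in (4).

We also use the standard identities
$$\begin{gathered}\gamma^+(s,\tau)\gamma^-(s,\tau)=\lambda^{r^2}\gamma(s,\tau^c\times\tau),\qquad \gamma^-(s,\tau)\gamma^-(1-s,\tilde\tau)=\omega_\tau(-1)^r\lambda^{r(r+1)},\\ \gamma_E(s,\pi\times\tau)\gamma_E(1-s,\tilde\pi\times\tilde\tau)=\omega_\tau(-1),\qquad\gamma_E(s,\pi\times\tau^\iota)=\gamma_E(s,\tilde\pi\times\tilde\tau).\end{gathered}\tag{5}$$
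These belong to Shahidi's theory. Each holds for Artin factors, and therefore for his factors by the uniqueness argument of [Sh90, §5] together with [Sh84]. For the Asai factors see also [Shk].

## 3. Test vectors

### 3.1. Two support lemmas

Let $\mathfrak c$ be the largest fractional ideal of $E$ on which $\psi_E$ is trivial. Let $\mathfrak a\subset\mathcal O_E$ be generated by a high power of a uniformizer of $F$, and put $\mathfrak b=\mathfrak a^2\mathfrak c^{-1}$. For matrices of any size, define
$$\Lambda=\{x: x_{ij}\in\mathfrak a\mathfrak b^{\,i-j}\},\qquad K_l=1+\Lambda\subset\mathrm{GL}_l.$$
The equation $\mathfrak a^2\mathfrak b^{-1}=\mathfrak c$ has two consequences.

* The character $\theta$ is trivial on $\Lambda\Lambda$. In particular, it is a character of $K_l$.
* The $i$-th row lattice of $\Lambda$ is the $\psi_E$-dual of its $(i+1)$-st column lattice.

The group $K_l$ is a diagonal conjugate of a principal congruence subgroup, so it has Iwahori factorizations. The involution $\iota$ preserves $(K_r,\theta)$. Writing an element of $Z_lK_l$ as $zk$ with $k$ lower triangular gives:

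**(B)** A block triangular element of $Z_lK_l$ has its diagonal blocks in the corresponding sets $ZK$. A block lower triangular one lies in $\mathrm{diag}(Z,Z)K_l$. Conversely, a block upper triangular matrix with diagonal blocks in $ZK$ lies in $Z_lK_l$.

**Lemma 3.** *Let $W$ be a function on $P_l$ or $P'_l$ with $W(zpk)=\theta(z)\theta(k)W(p)$, for $z\in Z_l$ and $k$ in the intersection of that group with $K_l$. Then $W$ is supported in $Z_lK_l$.*

*Proof.* By the involution $\iota$ of $\mathrm{GL}_l$, it suffices to treat $P_l$. Suppose $W(p)\ne0$, with $p=\mathrm{diag}(b,1)$, $b\in\mathrm{GL}_i$ and $i<l$. Let $k\in K_l\cap Z_l$ differ from $1$ only in column $i+1$, by a vector $y\in E^i$. Since $pkp^{-1}\in Z_l$, we get $\psi_E((by)_i-y_i)=1$. By duality, the last row of $b$ is that of an element of $K_i$. Thus $b\in P_iK_i=Z_i\,\mathrm{GL}_{i-1}K_i$. Descend on $i$. ∎

Let $Z''\subset Z_{m+1}$ consist of the matrices whose first $r+1$ columns are those of the identity. The group $\mathrm{GL}_r$ normalizes $(Z'',\theta)$.

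**Lemma 4.** *Let $W$ be a vector-valued function on $P_{m+1}$ with $W(zp)=\theta(z)W(p)$ for $z\in Z''$.*

1. *If $W$ is right invariant under an open subgroup, then $x\mapsto W(\bar u(x))$ has compact support.*
2. *If $W$ is right invariant under $u(\Lambda)$ and $\bar u(\Lambda)$, then $W(\bar u(x))=W(1)\mathbf 1_\Lambda(x)$.*

*Proof.* Suppose the rows of $x$ below the row $x_i$ vanish, where $1\le i\le n$. Let $c$ have a single nonzero column $y$, in position $i+1$. Then $cx=0$, so
$$\bar u(x)u(c)=\begin{pmatrix}1&c\\0&1+xc\end{pmatrix}\bar u(x),\qquad W(\bar u(x)u(c))=\psi_E(x_iy)\,W(\bar u(x)).$$
In case 2, nonvanishing forces $x_i$ into the row lattice of $\Lambda$, and we remove this row by right invariance. In case 1, it confines $x_i$ to a compact set, and we remove the row by passing to finitely many right translates of $W$. Descend on $i$. ∎

### 3.2. Howe vectors and sections

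A *Howe vector* is a $(K_r,\theta)$-eigenvector $v_\sigma$ with $\ell_\sigma(v_\sigma)=1$. One exists when $\mathfrak a$ is small. Indeed, take $v$ with $\ell_\sigma(v)=1$. It is fixed by the lower triangular part of $K_r$ for small $\mathfrak a$, so averaging it against $\theta^{-1}$ over $K_r$ preserves $\ell_\sigma(v)$.

Choose $v_\tau$ in the same way, with $\theta^{-1}$ in place of $\theta$. The same vectors serve for all twists and $\iota$-conjugates. Likewise choose $v_\pi$ with $\ell_\pi(v_\pi)=1$ whose image in the coinvariants $\pi_D$ is a $(K_{n+1}\cap P_{n+1},\theta)$-eigenvector. Let $W_\sigma,W_\tau,W_\pi$ be the Whittaker functions of these vectors, the last regarded as a function on $P_{n+1}$.

Let $\Pi=I(\sigma^\iota,\pi)$, with $\sigma$ a general twist. For $\varphi\in\Pi$, let $W_\varphi$ be its Whittaker function, and put $\dot\varphi(g)=\varphi(wg)$. Then $\dot\varphi\in\mathrm{Ind}_{\bar P}^{G^+}(\sigma\otimes\pi)$.

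Each $\Phi\in C_c^\infty(U)$ defines a section with $\dot\varphi$ supported in $\bar PU$ and
$$\dot\varphi(u)=\Phi(u)\,v_\sigma\otimes v_\pi .$$
Let $\Phi^\natural(c)$ be the integral of $\Phi$ over the fibre above $u(c)$. Let $c_0$ be the $r\times(n+1)$ matrix with ones on the diagonal and zeros elsewhere. We use two sections.

* For $\varphi_1$, take $\Phi$ supported above $c_0+\Lambda$, with $\Phi^\natural=\mathbf 1_{c_0+\Lambda}$.
* For $\varphi_2$, take $\Phi^\natural(c)=\theta(u(c))\,\mathbf 1_{K_{m+1}}(u(c))$.

The *test section* $\xi_\tau\in I(\tau)$ is supported on $QO$ and equals $\mathrm{vol}(O)^{-1}v_\tau$ on $O$. Here $O\subset\bar N_Q$ is a compact open subgroup fixing the section $\varphi_i$ under consideration. Then
$$\Psi(\varphi_i,\xi_\tau)\sim\int_{Z_r\backslash\mathrm{GL}_r}\int W_{\varphi_i}(a\,\bar u(x))\,W_\tau(a)\,|a|^{-n-r/2}\,dx\,da.\tag{6}$$

**Lemma 5.** *We have:*

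1. $\Psi(\varphi_1,\xi_\tau)\sim\omega_\tau(-1)^{r-1}\gamma(\frac12,\sigma\times\tau)^{-1}$;
2. $\int_{\bar X}\ell_\pi(M\varphi_1(\bar x))\,d\bar x\sim v_\sigma$;
3. $\Psi(\varphi_2,\xi_\tau)\sim1$.

*Proof.* For $g\in\mathcal P^+$ put $\varphi^\natural(g)=\int_{U\cap D^+}\ell_\pi(\dot\varphi(zg))\,dz$. This descends to a $\sigma$-valued function on $P_{m+1}$. It vanishes off the big cell, and
$$\varphi^\natural\left(\begin{pmatrix}a&0\\x&p\end{pmatrix}u(c)\right)=\nu(a,p)\,W_\pi(p)\,\Phi^\natural(c)\,\sigma(a)v_\sigma,\tag{7}$$
where $\nu$ is a positive character. In the range of convergence,
$$W_\varphi(g)\sim\int\ell_\sigma\varphi^\natural(u(c)g)\,\psi_E(-c_{r1})\,dc,\qquad \ell_\pi M\varphi(g)\sim\int\varphi^\natural(u(c)g)\,dc.$$
Thus these two functions inherit the right equivariance properties of $\varphi^\natural$ proved below. By analytic continuation, this holds for all general twists of $\sigma$.

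The function $\varphi_1^\natural$ is right invariant under $u(\Lambda)$. For $c\in c_0+\Lambda$ and $x\in\Lambda$,
$$u(c)\bar u(x)=\begin{pmatrix}1+cx&0\\x&(1+xc)^{-1}\end{pmatrix}u\big((1+cx)^{-1}c\big).$$
The diagonal blocks lie in $K_r$ and $K_{n+1}$, and $(1+cx)^{-1}c\in c_0+\Lambda$. Because the last row of $x$ vanishes,
$$\theta(cx)=\theta(c_0x)=\theta(xc_0)=\theta(xc).$$
So the two characters cancel in (7), and $\varphi_1^\natural$ is also right invariant under $\bar u(\Lambda)$. Lemma 4 now gives assertion 2, since $\ell_\pi M\varphi_1(1)\sim v_\sigma$.

Lemma 4 also removes the $x$-integral in (6). Let $\phi$ be the indicator function of $K_rf_1$, the set of first columns of $c_0+\Lambda$. The modulus character of $P$ is $|a|^{2n+1+r}$, so
$$W_{\varphi_1}(a)\sim|a|^{n+(r+1)/2}\,W_\sigma(a)\,\hat\phi(a_r).$$
Hence (6) is the integral on the left of (3). On the right of (3), $\phi(a^{-1}f_1)\ne0$ means $a\in P'_rK_r$. By Lemma 3, that integrand is the indicator function of $Z_rK_r$. This proves assertion 1.

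By (7) and the Iwahori factorization, $\varphi_2^\natural$ is right $(K_{m+1}\cap P_{m+1},\theta)$-equivariant. So is $W_{\varphi_2}$, and $W_{\varphi_2}(1)\sim1$. By Lemma 3 and (B), the integrand in (6) equals $W_{\varphi_2}(1)$ if $a\in Z_rK_r$ and $\bar u(x)\in K_{m+1}$, and vanishes otherwise. This proves assertion 3. ∎

## 4. The open orbit

Define $\kappa\in\mathcal P^+$ by
$$\kappa e_{\pm i}=f_{\pm i},\qquad\kappa f_{\pm i}=-e_{\pm i}\qquad(1\le i\le\min(n,r)).$$
If $n<r$, put also $\kappa e_{n+1}=e_{n+1}+f_{n+1}$ and $\kappa f_{-n-1}=f_0+2e_{n+1}$. The other basis vectors are fixed. Then
$$[\kappa]=\bar u(x_0)\,u(c_0)\,\bar u(x_0),$$
where $x_0$ has entries $-1$ in its first $\min(n,r)$ diagonal positions and zeros elsewhere.

Identify $\bar P\backslash G^+$ with the set of isotropic $r$-spaces by $g\mapsto g^{-1}X^*$. The point $\kappa$ corresponds to
$$L=\begin{cases}\langle e_{-1},\dots,e_{-r}\rangle,&n\ge r,\\ \langle e_{-1},\dots,e_{-n}\rangle\oplus L',\quad L'=\langle f_{-r},\dots,f_{-n-2},\,f_0-2e_{n+1}\rangle,&n<r.\end{cases}$$

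**The orbit.** The $S^+$-orbit of $L$ is the open set of spaces on which the forms $\langle e_i,\cdot\rangle$, for $1\le i\le\min(r,n+1)$, are independent. Indeed, $Y^+$ moves such a space to one containing $e_{-i}$ for $i\le\min(n,r)$. If $n<r$, Witt's theorem for $H$ then moves its intersection with $\mathbb W\oplus Ee_{n+1}$ to $L'$.

**The stabilizer.** Let $T\subset S^+$ be the stabilizer of $L$. For $t\in S^+$, let $h(t)$ be its $H$-component. For $t\in T$, let $(a(t),g(t))$ be the Levi component of $\kappa t\kappa^{-1}\in\bar P$. Put $T_1=a^{-1}(Z_r)$. Let $Z'\subset Z_r$ consist of the matrices whose off-diagonal entries vanish outside the first $n$ rows. We claim:

**(T)** We have $a(T)\subset P'_r$. The map $(g,h)$ sends $T_1$ onto $S$, and $a$ identifies its kernel with $Z'$. On $T_1$,
$$\psi_{S^+}(t)=\theta(a(t))\,\psi_S(g(t),h(t)).$$

Suppose $n\ge r$. Then $T$ preserves both $\langle e_1,\dots,e_r\rangle$ and $L$, hence also the orthogonal complement of their sum. This gives $T=T_1\cong Z_r\times S$, with the stated character.

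Suppose $n<r$. Considering the action modulo $\langle e_1,\dots,e_n\rangle$ shows that $h(t)$ preserves $L'$. Hence $T=(T\cap H)\ltimes(T\cap Y^+)$. We describe the two factors.

* The group $\kappa Y^+\kappa^{-1}$ is the unipotent radical for the flag $f_1,\dots,f_n$. It meets $\bar P$ in $Z'$, where its character is $\theta$.
* The group $T\cap H$ consists of the elements preserving $\langle f_{-r},\dots,f_{-n-2}\rangle$ and fixing $f_0$ modulo it. Thus $a(T\cap H)=\mathrm{diag}(1_n,P'_{r-n})$ and $T_1\cap H=G\ltimes Y$.

On $G\ltimes Y$, the map $g$ is the projection to $G$, because $\kappa^{-1}|_V\equiv-j\pmod L$. Also $\theta(a(y))=\psi_Y(y)^{-1}$, because $a(y)$ is conjugate-dual to $y|_L$. This proves (T).

Let $\sigma^0\subset\sigma$ consist of the vectors whose Whittaker functions have compact support on $Z_r\backslash P'_r$. The theory of the Kirillov model ([BZ, §5], [Be]) gives $\sigma^0\cong\mathrm{ind}_{Z_r}^{P'_r}\theta$. It also shows that restriction of functions to $a(T)$ identifies the $(Z',\theta)$-coinvariants of $\sigma^0$ with $\mathrm{ind}_{Z_r}^{a(T)}\theta$. This is the identity $\Phi^-\Phi^+=\mathrm{id}$ of [BZ], iterated.

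Let $\Pi^0$ consist of the sections with $\dot\varphi$ supported in $\bar P\kappa S^+$ and $\dot\varphi(\kappa S^+)\subset\sigma^0\otimes\pi$.

**Lemma 6.** *The section $\varphi_1$ lies in $\Pi^0$. For every Bessel form $B$ on $\Pi\otimes I(\tau)$, there is a unique Bessel form $B^\flat$ on $\pi\otimes I(\tau)$ such that*
$$B(\varphi,\xi)=\int_{T_1\backslash S^+}B^\flat\big(\ell_\sigma\dot\varphi(\kappa t),\,h(t)\xi\big)\,\psi_{S^+}(t)^{-1}dt\qquad(\varphi\in\Pi^0).\tag{8}$$
*The integral is a finite sum.*

*Proof.* For $c\in c_0+\Lambda$, the first $\min(r,n+1)$ columns of $c$ are independent. So $\dot\varphi_1$ is supported in the open orbit.

Suppose $\kappa t=\bar pu$, with $u$ above such a $u(c)$. Let $a'$ be the $\mathrm{GL}_r$-component of $\bar p\in\bar P$. Apply both sides to $e_1$, which $S^+$ fixes, and reduce modulo $V+X^*$. We get $a'ce_1=f_1$, so $a'\in P'_rK_r$. By Lemma 3, $\sigma(a')v_\sigma\in\sigma^0$. Thus $\varphi_1\in\Pi^0$.

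Up to a modulus character, $\Pi^0$ is compactly induced from the $T$-module $\sigma^0\otimes\pi$. Frobenius reciprocity turns $B|_{\Pi^0}$ into a $T$-equivariant form on $\sigma^0\otimes\pi\otimes I(\tau)$. By (T), the copy of $Z'$ in $T$ acts trivially on the last two factors. The form therefore factors through the $(Z',\theta)$-coinvariants of $\sigma^0$.

By induction in stages, $B|_{\Pi^0}$ factors through the surjection
$$\Pi^0\to\mathrm{ind}_{T_1}^{S^+}(\theta\otimes\pi),\qquad\varphi\mapsto\big(t\mapsto\ell_\sigma\dot\varphi(\kappa t)\big).$$
Both $T_1$ and $S^+$ are unimodular. Frobenius reciprocity and (T) now give (8) and the uniqueness. ∎

**Proposition 7.**
$$\Gamma(\Pi,\tau)=\Gamma(\pi,\tau)\,\frac{\gamma(\frac12,\sigma\times\tau)}{\gamma(\frac12,\sigma\times\tau^\iota)}.$$

*Proof.* For general $\tau$, multiplicity one gives $(\Psi^\Pi)^\flat=\mu(\tau)\Psi^\pi$ for a scalar $\mu(\tau)$. The operation $\flat$ commutes with composition by $M$ in the second variable. Thus (1) gives
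$$\Gamma(\Pi,\tau)\,\mu(\tau)=\Gamma(\pi,\tau)\,\mu(\tau^\iota).$$
Let $A(\tau)$ be the right side of (8) for $B^\flat=\Psi^\pi$, evaluated at $(\varphi_1,\xi_\tau)$. Then $\mu(\tau)A(\tau)=\Psi(\varphi_1,\xi_\tau)$. By Lemma 5(1), it suffices to prove $A(\tau)=A(\tau^\iota)$. We show that $A$ does not depend on $\tau$ at all.

Since $A$ is rational in the twist, we may work where $\Psi^\pi$ converges. There $A$ unfolds to the absolutely convergent integral
$$\int_{T_2\backslash S^+}(\ell_\sigma\otimes\ell_\pi)(\dot\varphi_1(\kappa t))\;\ell_\tau(\xi_\tau(h(t)))\;\psi_{S^+}(t)^{-1}dt,$$
where $T_2\subset T_1$ is the preimage of $S\cap(N\times N_H)$. The integrand is right $O$-invariant and supported in $QY^+O$.

Take $t\in QY^+$, and let $a$ be the $\mathrm{GL}_r$-component of $h(t)$. The representation $\tau$ enters only through $W_\tau(a)$, which is independent of $\tau$ on $Z_rK_r$. So it suffices to show that $a\in Z_rK_r$ whenever the first factor is nonzero.

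Write $\bar u(x_0)[t]=\left(\begin{smallmatrix}a&0\\x&z\end{smallmatrix}\right)$, with $z\in Z_{n+1}$. If the first factor is nonzero, then
$$u(c_0)\begin{pmatrix}a&0\\x&z\end{pmatrix}=\begin{pmatrix}a'&0\\x&p\end{pmatrix}u(c),\qquad c\in c_0+\Lambda,\quad W_\sigma(a')W_\pi(p)\ne0.$$
Comparing blocks gives
$$a'=a+c_0x,\qquad a'c=c_0z,\qquad ac=c_0p.$$
By Lemma 3, $p\in Z_{n+1}K_{n+1}$.

If $r\le n$, write $c=c_0k$ with $k\in K_{n+1}$. The first $r$ rows of $pk^{-1}$ are $(a\ \ 0)$, so $a\in Z_rK_r$ by (B).

If $r>n$, write $c=kc_0$ with $k\in K_r$. The last $r-n-1$ rows of $a$ and $a'$ agree, so
$$ak=\begin{pmatrix}p&*\\0&b\end{pmatrix},\qquad a'k=\begin{pmatrix}z&*\\0&b\end{pmatrix}\in P'_r$$
with the same block $b$. Lemma 3 gives $a'k\in Z_rK_r$. By (B), first $b\in ZK$ and then $a\in Z_rK_r$. ∎

## 5. The closed orbit

**Lemma 8.** *Let $\Pi_1$ be an irreducible representation of $G^+$, and suppose $I(\tau)$ is irreducible. Let $B_z$ be a meromorphic family of Bessel forms on $\Pi_1\otimes I(\tau[z])$, with bounded pole order at $z=0$. Let $B$ be a Bessel form on $\Pi_1\otimes I(\tau)$. Suppose some holomorphic family of vectors $t_z$ satisfies $B_z(t_z)=B(t_0)\ne0$ identically. Then $B_z$ is holomorphic at $0$, with value $B$.*

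*Proof.* The leading Laurent coefficient of $B_z$ is a nonzero Bessel form. By multiplicity one it is a multiple of $B$, so it does not vanish on $t_0$. Evaluating on $t_z$ shows that the order is zero and the multiple is one. ∎

**Proposition 9.** *For small $\mathfrak a$ and general twists of $\rho$,*
$$\Gamma(\pi,\rho)\;\gamma(0,\rho^c\times\rho)\;C(\tilde\rho[\tfrac12],\pi)\sim C_H(\rho).$$

*Proof.* Put $\tau=\rho^\iota$ and $\sigma=\tilde\tau[-\frac12]$. Then $\sigma\cong\rho^c[-\frac12]$ and $\sigma^\iota\cong\tilde\rho[\frac12]$. Put $\Pi=I(\sigma^\iota,\pi)$ and $\Pi'=I(\sigma,\pi)$. Since the twist is general, $\Pi$, $\Pi'$, $I(\tau)$ and $I(\rho)$ are irreducible. The operators $M$ between them are holomorphic and invertible.

The $(K_r,\theta)$-eigenspace of $\sigma$ and the $(K_r,\theta^{-1})$-eigenspace of $\tau$ are in perfect duality. The Whittaker functional is nonzero on each. So we can choose the Howe vectors with $b=\langle v_\sigma,v_\tau\rangle\neq0$. Put $\epsilon=\omega_\tau(-1)^{r-1}=\omega_\sigma(-1)^{r-1}$.

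*A Bessel form.* For $\varphi'\in\Pi'$ and $h\in H$, put
$$R\varphi'(h)=\int_{\bar X}\ell_\pi(\varphi'(\bar xh))\,d\bar x=\int_{(Y^+\cap P)\backslash Y^+}\ell_\pi(\varphi'(yh))\,\psi_{Y^+}(y)^{-1}dy.$$
The integrand has compact support by Lemma 4(1). The second expression shows that $R$ is $(Y^+,\psi_{Y^+})$-equivariant and that $R\varphi'$ is left $N_Q$-invariant. Moreover,
$$R\varphi'(ah)=|a|^{(2n+1+r)/2-n}\,\sigma(a)R\varphi'(h).$$
Thus $R$ is an $H$-map into $I(\sigma[\frac12])$, which is the contragredient of $I(\tau)$. Hence
$$B(\varphi',\xi)=\langle R\varphi',\xi\rangle$$
is a Bessel form on $\Pi'\otimes I(\tau)$.

*First limit.* By Lemma 5(2),
$$B(M\varphi_1,\xi_\tau)\sim\langle RM\varphi_1(1),v_\tau\rangle\sim b.$$
Compare this with Lemma 5(1) and apply Lemma 8. For all $\varphi\in\Pi$ and all holomorphic families $\xi_z\in I(\tau[z])$, we get
$$\lim_{z\to0}\gamma(\tfrac12,\sigma\times\tau[z])\,\Psi(\varphi,\xi_z)\sim\epsilon b^{-1}B(M\varphi,\xi_0).\tag{9}$$

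*Second limit.* Let $\varphi_2\in\Pi'$ be the section of §3, formed with $\sigma^\iota$ in place of $\sigma$. We have $w^{-1}\bar Xw\cdot N_Q=U\cap D^+$. So $u\mapsto R\varphi_2(wu)$ has compact support in $N_Q$, and
$$MR\varphi_2(1)\sim\varphi_2^\natural(1)=v_\sigma.$$
The adjoint of $M$ is the intertwining operator formed with $w^{-1}$ [Wa, IV.1]. Since $w^{-1}=(-1)^{r-1}w$,
$$B(\varphi_2,M\xi_\rho)\sim\epsilon\,\langle MR\varphi_2,\xi_\rho\rangle\sim\epsilon b.$$
Compare this with Lemma 5(3) and apply Lemma 8. For all $\varphi'\in\Pi'$ and all holomorphic families $\xi'_z\in I(\rho[-z])$, we get
$$\lim_{z\to0}\Psi(\varphi',\xi'_z)\sim\epsilon b^{-1}B(\varphi',M\xi'_0).\tag{10}$$

*Comparison.* Take $\varphi'=M\varphi$ and $\xi_z=M\xi'_z$, chosen so that (10) is nonzero. The right sides of (9) and (10) now coincide.

By the definition of the local coefficient, $W_\varphi=C(\sigma^\iota,\pi)W_{\varphi'}$. Together with (1) and Proposition 7, this gives
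$$\gamma(\tfrac12,\sigma\times\tau[z])\,\Psi(\varphi,M\xi'_z)=\frac{\Gamma(\pi,\rho[-z])\;\gamma(\frac12,\sigma\times\rho[-z])\;C(\sigma^\iota,\pi)}{C_H(\rho[-z])}\;\Psi(\varphi',\xi'_z).$$
Let $z\to0$, and note that $\gamma(\frac12,\sigma\times\rho)=\gamma(0,\rho^c\times\rho)$. ∎

## 6. Proof of Theorem 1

By (4) and (5),
$$\begin{aligned}\gamma(0,\rho^c\times\rho)\,C(\tilde\rho[\tfrac12],\pi)&\sim\omega_\rho\big(2(-1)^{m-1}\big)\,\omega_\pi(-1)^r\,\lambda^{-r^2-r(r+1)/2}\\&\qquad\times\gamma^+(0,\rho)\,\gamma^-(0,\rho)\,\gamma^-(1,\tilde\rho)\,\gamma_E(\tfrac12,\tilde\pi\times\tilde\rho)\\ &=\omega_\rho\big(2(-1)^{n}\big)\,\omega_\pi(-1)^r\,\lambda^{-r(r-1)/2}\,\frac{\gamma^+(0,\rho)}{\gamma_E(\frac12,\pi\times\rho)}.\end{aligned}$$
Proposition 9 and the formula for $C_H$ therefore give
$$\Gamma(\pi,\rho)=c\cdot\omega_\pi(-1)^r\,\omega_\rho(-1)^n\,\omega_\rho(\delta)\,\gamma_E(\tfrac12,\pi\times\rho),\qquad c>0.$$

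One ideal $\mathfrak a$ serves for $\rho$, $\rho^\iota$ and all their twists. So the same constant $c$ occurs for all of them. Multiply the formulas for $\rho$ and $\rho^\iota$. The left side is $1$ by (2). On the right,
$$\omega_\rho(\delta)\,\omega_{\rho^\iota}(\delta)=\omega_\rho(-1),\qquad\gamma_E(\tfrac12,\pi\times\rho)\,\gamma_E(\tfrac12,\pi\times\rho^\iota)=\omega_\rho(-1),$$
the second equality by (5). Hence $c^2=1$, so $c=1$. Taking $\rho=\tau[s-\frac12]$ proves Theorem 1. ∎

## 7. Proof of Theorem 2

This is the usual global argument. For archimedean $F$ the theorem is [Sh85]. For split $E$ it is [Sh84] together with the local Langlands correspondence for general linear groups. So let $E$ be a $p$-adic field.

The factor $\gamma^{\rm WD}$ depends only on the semisimplified parameters. By Mœglin's theorem on extended cuspidal support, a constituent of a parabolically induced representation has the semisimplified parameter of the inducing datum ([Mœ]; see [Pe, Proposition 2.4.3] for this formulation). Hence $\gamma^{\rm WD}$ is multiplicative, as $\gamma^{\rm LS}$ is. By [Sh90, Theorem 3.5], the two agree for constituents of unramified principal series. We may assume that $\pi$ and $\tau$ are unitary and supercuspidal.

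Realize $E/F$ at a place $v_0$ of a quadratic extension of totally complex number fields. Neither factor changes if $\psi$ is replaced by $\psi(a\,\cdot)$ with $a$ near $1$, so we may assume that $\psi$ comes from a global character. By [Sh90, Proposition 5.1], $\pi$ and $\tau$ are the components at $v_0$ of globally generic cuspidal representations $\boldsymbol\pi$ and $\boldsymbol\tau$. These can be taken spherical, for special maximal compact subgroups, at all other finite places. The theorem thus holds at every $v\ne v_0$.

Mok's classification [Mok] attaches to $\boldsymbol\pi$ a parameter $\boxplus_i\,\mu_i\boxtimes\nu_{d_i}$ whose local packets contain the $\boldsymbol\pi_v$. Here $\mu_i$ is cuspidal and $\nu_d$ is the $d$-dimensional irreducible representation of $\mathrm{SL}_2$.

All $d_i$ equal $1$. Otherwise, at a split unramified place, two Satake parameters would have ratio $q_v$, which is impossible for a generic spherical representation. So at every finite place, $\boldsymbol\pi_v$ is a constituent of a standard module for the localized parameter. The base change of its semisimplified parameter is therefore that of $\boxplus_i\mu_{i,v}$. The archimedean places are split, and there the parameters agree by definition.

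The local constants $\lambda_v$ have product $1$. Hence the global functional equations for the pairs $\mu_i\times\boldsymbol\tau$ give a functional equation for the partial $L$-function of $\boldsymbol\pi\times\boldsymbol\tau$ with the factors $\gamma^{\rm WD}$. Shahidi's global functional equation gives the same equation with the factors $\gamma^{\rm LS}$. Cancelling the factors at $v\ne v_0$ proves the theorem. ∎
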